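\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\nxt}{\operatorname{next}}

\title{Private Online Submodular Maximization with Matroid Constraints\\ and Nearly Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
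\maketitle

\begin{abstract}
In online submodular maximization, a learner repeatedly commits to a feasible set, is shown a monotone submodular function, and collects its value. When each function describes one person, the sequence of chosen sets should be differentially private. If all functions are known in advance, the cost of privacy under a matroid constraint of rank $r$ is understood: the ratio $1-\frac1\ee-\eta$ comes with additive error $\tilde\Theta(r/\epsilon)$. The bounds known for the online problem grow polynomially with the number $T$ of rounds. We show that the online problem has the same cost as the offline one, up to logarithmic factors. For every matroid on $n$ elements and every constant $\eta>0$, we give a polynomial-time $\epsilon$-differentially private online algorithm with ratio $1-\frac1\ee-\eta$ and additive error $\frac r\epsilon\cdot\mathrm{polylog}(nT)$. The analysis rests on a small covering of all the gradient histories that the algorithm can produce.

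For a cardinality constraint $k$, we also attain the exact ratio $1-\frac1\ee$ with additive error $\mathrm{poly}(k,\log(nT))/\epsilon$, so no polynomial dependence on $T$ is needed there either.
\end{abstract}

\section{Introduction}

A set function $F\colon 2^E\to\R$ is \emph{submodular} when the marginal value $F(e\mid S)=F(S\cup\{e\})-F(S)$ of an element $e\notin S$ can only shrink as $S$ grows. Coverage, facility location and many measures of relevance and diversity have this property. A monotone submodular function can be maximized under a matroid constraint within a factor $1-1/\ee$~\cite{CCPV}, and polynomially many value queries cannot do better~\cite{NW}. In many applications the objective is not available in advance. It arrives one user at a time, and each user must be served before their preferences are known~\cite{SG}.

In this online setting, everything the learner does later may depend on what it learned from an earlier user. The following example shows why this is a concern.

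\begin{example}[Front Page Selection]\label{ex:news}
A news site shows each visitor $t$ a set $S_t$ of articles, with a quota for each section of the site. The quotas form a partition matroid. The visitor then reveals a set $L_t$ of articles they like, and the site earns $F_t(S_t)=\min\{1,|S_t\cap L_t|\}$. The site wants to do nearly as well as the best fixed front page. Later front pages are visible to everyone, and they should not disclose what visitor $t$ liked.
\end{example}

\emph{Differential privacy} makes this requirement precise. It asks that replacing one function $F_t$ change the probability of any event about the whole output $(S_1,\dots,S_T)$ by at most a factor $\ee^\epsilon$. We study the following problem.

\begin{problem}\label{prob}
Let $\mc M=(E,\mc I)$ be a matroid of rank $r$ on $n\ge2$ elements, and let $T\ge2$. Monotone submodular functions $F_1,\dots,F_T\colon2^E\to[0,1]$ with $F_t(\emptyset)=0$ are fixed in advance. In round $t$ the algorithm outputs $S_t\in\mc I$ and then receives value-oracle access to $F_t$. Design a differentially private algorithm such that
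\[
\Ex\sum_{t=1}^TF_t(S_t)\ \ge\ \alpha\cdot\OPT-\mathrm{err},\qquad\text{where }\OPT=\max_{O\in\mc I}\sum_{t=1}^TF_t(O),
\]
with the \emph{ratio} $\alpha$ as large and the \emph{error} $\mathrm{err}$ (also called $\alpha$-regret) as small as possible.
\end{problem}

The offline version, in which one set is chosen after all functions are seen, is the Combinatorial Public Projects (CPP) problem. Its optimal error at ratio $1-1/\ee-\eta$ is $\tilde\Theta(r/\epsilon)$~\cite{GLMRT,GKKMS}. An online algorithm must publish $T$ sets instead of one, and each must be good for a function it has not yet seen. The question is whether this makes privacy more expensive.

\subsection{Our Contributions}

\noindent\textbf{Matroid Constraints:} Our main result is that the extra cost is at most polylogarithmic.

\begin{theorem}\label{thm:main}
For every matroid and all $\epsilon,\eta\in(0,1]$, there is a polynomial-time $\epsilon$-differentially private algorithm for Problem~\ref{prob} with
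\[
\Ex\sum_{t=1}^TF_t(S_t)\ \ge\ \Big(1-\frac1\ee-\eta\Big)\OPT-O\Big(\frac{r\ln^{16}(nT)}{\eta^8\epsilon}\Big).
\]
\end{theorem}

At any constant ratio, error $\Omega(\min\{T,r\ln(n/r)/\epsilon\})$ is unavoidable, even with approximate privacy (Theorem~\ref{thm:lower}). Hence, for constant $\eta$, Theorem~\ref{thm:main} determines the optimal error up to a polylogarithmic factor. As far as we know, no error that is nearly linear in $r$ and polylogarithmic in $n$ and $T$ was previously available, even for a cardinality constraint and approximate privacy. We have not optimized the exponents.

Our starting point is an idea of Rafiey and Yoshida~\cite{RY}. They make continuous greedy private by replacing the matroid polytope with a small \emph{covering}, so that each private selection pays only for the logarithm of the size of the covering. We apply a covering to a different object, the set of all histories of cumulative gradients. The logarithm of its size will bound the number of times our algorithm has to reveal something.

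The algorithm keeps a private \emph{score} for each element, which is a cumulative gradient, and a public \emph{level}, which is a rounded and randomly shifted logarithm of the score. The sets it plays depend only on the levels. A level is updated, by a noisy test, only when the element is close to entering the best base. After each update, the past functions that caused it are discounted. One function therefore has bounded influence on all updates together, and an update costs only $\tilde O(1/\epsilon)$ in value.

It remains to show that there are only $\tilde O(r)$ updates. If the scores were fixed in advance, this would follow from the random shifts, which make near-ties rare. But the gradients are taken at the algorithm's own solutions, so the scores depend on the shifts. We prove that every possible history of scores is close to one of $\exp(\tilde O(r))$ fixed histories, and we take a union bound over those.

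\medskip
\noindent\textbf{Cardinality Constraints:} Here the loss $\eta$ in the ratio can be removed, at the price of a larger power of the rank.

\begin{theorem}\label{thm:card}
For the constraint $|S_t|\le k$ and every $\epsilon\in(0,1]$, there is a polynomial-time $\epsilon$-differentially private algorithm with ratio $1-\frac1\ee$ and error $O(k^{10}\ln^{16}(nT)/\epsilon)$.
\end{theorem}

\subsection{Related Works}

\noindent\textbf{Offline Maximization:} Gupta et al.~\cite{GLMRT} gave an $(\epsilon,\delta)$-private greedy algorithm for CPP under a cardinality constraint, along with a lower bound. Matroid constraints were treated in~\cite{MBKK,RY,CNZ}, and knapsack constraints in~\cite{SF,ZM}. The best bound for CPP under a matroid constraint is the following.

\begin{theorem}[Ghazi et al.~\cite{GKKMS}]
For $\epsilon,\eta,\beta\in(0,1)$, there is a polynomial-time $\epsilon$-differentially private offline algorithm that, with probability $1-\beta$, finds $S\in\mc I$ with $\sum_tF_t(S)\ge(1-\frac1\ee-\eta)\OPT-O\big(\frac{r}{\eta\epsilon}\ln\frac n{\eta\beta}\big)$.
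\end{theorem}

Private maximization has also been studied under continual observation~\cite{CHU}. There a solution is judged on the data already seen, whereas ours is judged on the next function.

\medskip
\noindent\textbf{Online Maximization:} Without privacy, Streeter and Golovin~\cite{SG} reduced the cardinality case to $k$ instances of prediction from experts. Harvey, Liaw and Soma~\cite{HLS} obtained ratio $1-1/\ee-\eta$ and error $O(\sqrt{rT\ln(n/r)})$ for matroids. The closest earlier result to ours is a private version of the former reduction.

\begin{theorem}[Perez-Salazar and Cummings~\cite{PC}]
For the constraint $|S_t|\le k$, there is an $(\epsilon,\delta)$-differentially private online algorithm with ratio $1-\frac1\ee$ and error $O\big(k^2\ln n\sqrt{T\ln(k/\delta)}/\epsilon\big)$.
\end{theorem}

Sadeghi and Fazel~\cite{SF} gave a private online algorithm for matroid and knapsack constraints, with conditions under which its error scales as $\sqrt T$. Better private algorithms for experts have appeared since~\cite{AFKT1,AFKT2,AKLT,LY}. Using the one of Asi et al.~\cite{AKLT} in the reduction, with advanced composition, gives error $\tilde O(k\sqrt T+k^{4/3}T^{1/3}/\epsilon^{2/3})$ under approximate privacy. This bound drops below $T$ only once $T$ exceeds about $k^2/\epsilon$, and the bound of~\cite{PC} only once $T$ exceeds $k^4/\epsilon^2$. Theorem~\ref{thm:main} is nontrivial from $T=\tilde O(k/\epsilon)$ on, which is optimal. At the exact ratio $1-1/\ee$, Theorem~\ref{thm:card} improves on both bounds when $T$ is large.

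\medskip
\noindent\textbf{Tools:} The gradient we use comes from non-oblivious local search~\cite{FW}, in the continuous form of~\cite{ZDCHY}. The random shifts are a form of following the perturbed leader~\cite{KV}. Threshold tests were used to decide when a private learner should switch in~\cite{AFKT2}. Charging a person only for the outputs they influence goes back to~\cite{GLMRT,KMS}. Tests with one-sided noise followed by subsampling are due to~\cite{GKKMS}. The polytope covering in~\cite{RY} is from~\cite{Yos}, and we build ours by Maurey's empirical method~\cite{Pis}. Union bounds over short descriptions are a standard way to handle adaptivity~\cite{DFHPRR}.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$, and $\one_S$ for the indicator vector of $S$, with $\one_e=\one_{\{e\}}$. Inequalities between vectors are coordinatewise. Running times count arithmetic operations, draws from standard distributions and oracle calls.

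\subsection{Submodular Functions}

Let $F\colon2^E\to[0,1]$ be monotone and submodular with $F(\emptyset)=0$. Then $F(e\mid S)$ is nonnegative and nonincreasing in $S$, and it is $0$ when $e\in S$. For a nonnegative vector $x$, let $R(x)$ be the random set that contains each index $e$ independently with probability $1-\ee^{-x(e)}$. Define
\[
f(x)=\Ex F(R(x)),\qquad h(x)=\int_0^1\ee^{z-1}f(zx)\,dz,\qquad w(x)(e)=\int_0^1\ee^{z-1}\,\Ex F(e\mid R(zx))\,dz .
\]
For the function $F_t$ we write $f_t$, $h_t$ and $w_t$. The next lemma is proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:ext}
The following hold for all $x\in\R_+^E$.
\begin{enumerate}
\item[(a)] $w(x)\in[0,1]^E$, and $w$ is nonincreasing. The function $f$ and each coordinate of $w$ are $1$-Lipschitz in the $\ell_1$-norm.
\item[(b)] $h(x)+\ip{w(x),x}=f(x)$.
\item[(c)] $(1-1/\ee)F(O)\le h(x)+\ip{w(x),\one_O}$ for every $O\subseteq E$.
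\item[(d)] $h(x+a\one_e)-h(x)\le a\,w(x)(e)$ for every $a\ge0$.
\item[(e)] Let $x^0=x$ and $x^i=x^{i-1}+a_i\one_{e_i}$, with $a_i\in[0,1]$. If $s\ge1$ and $\|x^i\|_1\le s$ for all $i$, then $\sum_ia_i\,w(x^{i-1})(e_i)\le2(1+\ln s)$.
\end{enumerate}
\end{lemma}

\subsection{Matroids and Matroid Polytopes}

We assume that $\mc M$ has no loops, since loops can be discarded. The set $\spn(S)$ consists of the elements whose addition does not increase the rank of $S$. Given $s\in\R^E$, sort $E$ by decreasing $s$, breaking ties by a fixed order. The \emph{greedy base} $B(s)$ consists of the elements that are not spanned by their predecessors. We use three standard facts.
\begin{itemize}
\item For every $\ell$, the base $B(s)$ contains a maximal independent subset of $\{e:s(e)\ge\ell\}$.
\item Among all bases, $B(s)$ maximizes $\sum_{e\in B}\psi(s(e))$ for every nondecreasing function $\psi$.
\item Raising $s(e)$ cannot remove $e$ from $B(s)$ and cannot add any other element to it.
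\end{itemize}

\begin{theorem}[Swap rounding~\cite{CVZ}]\label{thm:swap}
Given a point $x$ as an explicit convex combination of bases, one can sample in polynomial time a base $S$ such that, for every submodular $F$, the value $\Ex F(S)$ is at least the multilinear extension of $F$ at $x$.
\end{theorem}

The procedure does not look at $F$. Since $1-\ee^{-x(e)}\le x(e)$, it gives $\Ex F(S)\ge f(x)$ for monotone $F$.

\begin{definition}[relative $\rho$-covering]
A set $\mc C\subseteq\R^N$ is a \emph{relative $\rho$-covering} of $\mc V\subseteq\R_+^N$ if for every $V\in\mc V$ there is $\hat V\in\mc C$ with $|\hat V_j-V_j|\le\rho V_j$ for all $j\in[N]$.
\end{definition}

\subsection{Differential Privacy}

\begin{definition}[see~\cite{DR}]
An online algorithm is \emph{$(\epsilon,\delta)$-differentially private} if, whenever two input sequences differ in one round, the probabilities $P$ and $P'$ that they give to any event about $(S_1,\dots,S_T)$ satisfy $P\le\ee^\epsilon P'+\delta$. It is \emph{$\epsilon$-differentially private} if this holds with $\delta=0$.
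\end{definition}

We use two standard consequences~\cite{DR}. An adaptive composition of $k$ algorithms, each $(\epsilon/k)$-private, is $\epsilon$-private. If two inputs differ in $m$ rounds, then $P\le\ee^{m\epsilon}(P'+\delta/\epsilon)$.

Call an online algorithm \emph{one-sided private} if $P\le2P'$ whenever the second sequence is obtained from the first by replacing one function with the zero function. The following lemma is an online form of an observation in~\cite{GKKMS}. Its proof is in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:sub}
Let $\epsilon\in(0,1]$, and consider a one-sided private algorithm with ratio $\alpha\ge0$ and error $\mathrm{err}$. Give it each $F_t$ independently with probability $\epsilon/3$, and the zero function otherwise. The resulting algorithm is $\epsilon$-differentially private, with ratio $\alpha$ and error $3\,\mathrm{err}/\epsilon$.
\end{lemma}

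\section{Differentially Private Online Greedy Algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:main}. By Lemma~\ref{lem:sub}, it suffices to give a one-sided private algorithm with error $\tilde O(r)$. Fix $\eta\in[1/T,1/10]$, so that $T\ge10$, and set
\[
\lambda=4\ln(nT),\quad D=\Big\lceil\frac\lambda\eta\Big\rceil,\quad\gamma=\frac\eta{D\lambda},\quad b=\frac{\eta\gamma}{4\lambda},\quad K=\Big\lceil\frac{Cr\lambda^{12}}{\eta^5}\Big\rceil,\quad A=\frac{4\lambda K}{br}.
\]
Here $C\ge1$ is an absolute constant, chosen in Lemma~\ref{lem:few}. Note that
\begin{equation}\label{eq:par}
\gamma=\Theta(\eta^2/\lambda^2),\qquad A=\Theta(\lambda^{16}/\eta^8),\qquad bA\ge4\lambda,\qquad\eta\gamma A\ge16\lambda^2 .
\end{equation}

The public state of the algorithm includes a vector $q\in\Z_+^E$ of \emph{levels}. Let $\xi\in\{0,\dots,D\}^E$ have independent coordinates with $\Pr[\xi(e)\ge i]=(1+\eta)^{-i}$ for $0\le i\le D$. Define
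\begin{align*}
x(q)&=\Ex\,\one_{B(q+\xi)},\\
\pi_q(e)&=\max\big\{\ell\in\Z:e\in\spn\{e':q(e')\ge\ell\}\big\},\\
\nxt_q(e)&=\max\{q(e)+1,\ \pi_q(e)-D-1\}.
\end{align*}
The point $x(q)$ is the fractional solution that we play. The \emph{price} $\pi_q(e)\ge q(e)$ is the level at which $e$ competes for a place in the greedy base. The level $\nxt_q(e)$ is the next one that we are willing to publish for $e$; it skips levels far below the price. Both $\pi_q$ and $\nxt_q$ are nondecreasing in $q$, and $\nxt_q(e)\le\pi_q(e)+1$.

\begin{algorithm}[t]
\caption{One-Sided Private Online Greedy}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} matroid $\mc M$, horizon $T$, accuracy $\eta$.
\STATE Draw independent integers $G(e)\ge0$ with $\Pr[G(e)\ge i]=\ee^{-i/D}$ for $i=0,1,2,\dots$
\STATE $q\gets G$. Define $v_e(\ell)=A(1+\gamma)^{\ell-G(e)}$.
\FOR{$t=1$ to $T$}
\STATE Let $\hat x_t$ be the average of $(nT)^5$ independent copies of $\one_{B(q+\xi)}$.
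\STATE \textbf{Output} $S_t$, obtained from $\hat x_t$ by swap rounding.
\STATE Receive $F_t$. Set the \emph{discount} $y_t\gets0\in\R^E$ and the \emph{charge} $c_t\gets0$.
\FOR{$e\in E$, in a fixed order}
\STATE $\ell\gets\nxt_q(e)$ and $v\gets v_e(\ell)$.
\STATE For each $u\le t$, set $\hat w_u\gets0$ if $c_u>1/2$. Otherwise let $\hat w_u$ be the average of $(nT)^5$ independent samples of $\ee^{z-1}F_u(e\mid R(z(\hat x_u+y_u)))$, with $z$ uniform in $[0,1]$.\label{line:est}
\STATE Draw $\nu$ from the exponential distribution with mean $bv$.
\IF{$A+\sum_{u\le t}\hat w_u+\nu\ge v$}
\STATE $q(e)\gets\ell$.
\STATE For each $u\le t$, set $y_u(e)\gets y_u(e)+4\lambda/(bv)$ and $c_u\gets c_u+\hat w_u/(bv)$.
\ENDIF
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} makes $nT$ tests, which we call \emph{steps} and number in order. Step $j$ takes place in round $t_j$, concerns the element $e_j$, and uses the threshold $v_j\ge A$. A successful test is a \emph{promotion}. It is a \emph{unit} promotion if it raises the level by one, and a \emph{jump} otherwise. A promotion at step $j$ adds the mass
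\[
a_j=\frac{4\lambda}{bv_j}\le\frac rK\le1
\]
to the current discounts. Let $x_t$ be $x(q)$ at the start of round $t$, and let $y_{u,j}$ be $y_u$ just before step $j$. The \emph{score} at step $j$ is
\[
V_j=A+\sum_{u\le t_j}w_u(x_u+y_{u,j})(e_j).
\]
Discounts only grow. So if steps $j<j'$ concern the same element $e$, then Lemma~\ref{lem:ext}(a) gives
\begin{equation}\label{eq:grow}
V_{j'}\le V_j+\sum_{t_j<u\le t_{j'}}w_u(x_u)(e).
\end{equation}
This also holds for $j=0$, with the conventions $t_0=0$ and $V_0=A$.

\subsection{Approximation Guarantee}

Consider the following events.
\begin{enumerate}
\item[(E1)] $G(e)\le D\lambda$ for all $e$.
\item[(E2)] The noise $\nu$ at each step $j$ is at most $\lambda bv_j$.
\item[(E3)] $\|\hat x_t-x_t\|_1\le1/(2nT)$ for all $t$, and every average computed in Line~\ref{line:est} is within $1/(nT)$ of $w_u(x_u+y_u)(e)$.
\end{enumerate}
Each of (E1) and (E2) fails with probability at most $nT\ee^{-\lambda}=(nT)^{-3}$. By Hoeffding's inequality and Lemma~\ref{lem:ext}(a), event (E3) fails with probability at most $2nT\ee^{-nT^3/2}+2nT^2\ee^{-(nT)^3/2}$. So all three hold with probability at least $1-1/(2T)$.

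Let $J$ be the step of the $K$-th promotion, or $J=nT$ if there are fewer than $K$ promotions. Put $\Lambda=\lceil2\lambda/\gamma\rceil$. The next two lemmas are proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:move}
Let $q'$ be obtained from $q$ by raising $q(e)$ to $\nxt_q(e)$.
\begin{enumerate}
\item[(a)] $x(q')(e')\le x(q)(e')$ for all $e'\ne e$.
\item[(b)] If $q'(e)>q(e)+1$, then $B(q'+\xi)=B(q+\xi)$ for every $\xi$, and $e$ is not in this base.
\item[(c)] If $q'(e)=q(e)+1$, then $x(q')(e)\le(1+\eta)\,x(q)(e)+1/(nT)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:test}
Assume (E1)--(E3), and let $j\le J$.
\begin{enumerate}
\item[(a)] $V_j\le v_j+2\le(1+\gamma)v_j$.
\item[(b)] If step $j$ is a promotion, then $V_j\ge(1-\lambda b)v_j-1\ge v_j/(1+\gamma)$.
\item[(c)] After step $j$, all levels lie in $[0,\Lambda]$.
\end{enumerate}
\end{lemma}

We now construct the covering. Its logarithmic size is linear in the total mass $\Gamma$, and only polylogarithmic in the number of coordinates.

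\begin{lemma}\label{lem:cover}
Let $\mc A$ be a finite set, and let $\phi_1,\dots,\phi_N\colon2^{\mc A}\to[0,T]$ be nonincreasing functions, where $T\ge3$. Let $\Gamma\ge1$, $\rho\in(0,1/2]$ and $A\ge4/\rho$. For $\mu\in\R_+^{\mc A}$ define
\[
V_j(\mu)=A+\int_0^1\ee^{z-1}\,\Ex\,\phi_j(R(z\mu))\,dz .
\]
Then $\{V(\mu):\|\mu\|_1\le\Gamma\}$ has a relative $\rho$-covering $\mc C\subseteq[A,\infty)^N$ with $\ln|\mc C|=O(\Gamma L^4/\rho^2)$, where $L=\ln(|\mc A|NT/\rho)$.
\end{lemma}

\begin{proof}
Fix $\mu$, and write $V_j=V_j(\mu)$ and $m_j(z)=\Ex\,\phi_j(R(z\mu))$. Draw $z$ from $[1/T,1]$ with density $1/(z\ln T)$, and then draw $R$ distributed as $R(z\mu)$. Put
\[
\kappa=z\,\ee^{z-1}\ln T,\qquad Y_j=\kappa\,\phi_j(R).
\]
Then $\Ex Y_j=\int_{1/T}^1\ee^{z-1}m_j(z)\,dz$, so $|A+\Ex Y_j-V_j|\le1$.

We first bound the tail of $Y_j$ in terms of $V_j$. Fix $z$ and an integer $k\ge1$. Since $m_j$ is nonincreasing,
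\[
V_j\ge\int_0^{z/k}\ee^{z'-1}m_j(z')\,dz'\ge\frac{z}{\ee k}\,m_j(z/k).
\]
By Markov's inequality, $\phi_j(R(z\mu/k))>2\ee kV_j/z$ has probability at most $1/2$. The set $R(z\mu)$ is distributed as the union of $k$ independent copies of $R(z\mu/k)$. As $\phi_j$ is nonincreasing, it exceeds this bound on the union only if it does so on every copy. Since $\kappa\le z\ln T$, we obtain
\[
\Pr[Y_j>2\ee k V_j\ln T]\le2^{-k}.
\]

Take $M=O(L^3/\rho^2)$ independent samples $(\kappa_i,R_i)$, where $M$ does not depend on $\mu$. By Bernstein's inequality (Theorem~\ref{thm:bern}) and a union bound, with probability at least $3/4$ the empirical mean of each $Y_j$ is within $\rho V_j/2$ of $\Ex Y_j$. With probability at least $1/2$ we have $\sum_i|R_i|\le2M\Gamma$. Fix samples with both properties. Round each $\kappa_i$ down to a multiple of $1/T$, which changes each mean by at most $1$. The vector
\[
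\hat V_j=A+\frac1M\sum_{i=1}^M\kappa_i\,\phi_j(R_i)
\]
now satisfies $|\hat V_j-V_j|\le\rho V_j/2+2\le\rho V_j$.

Let $\mc C$ contain all vectors of this form in which each $\kappa_i\in[0,\ln T]$ is a multiple of $1/T$ and $\sum_i|R_i|\le2M\Gamma$. There are at most $T^{2M}(M|\mc A|+1)^{2M\Gamma}$ of them, which gives the stated size.
\end{proof}

The covering is used only in the analysis, and the algorithm never constructs it.

\begin{lemma}\label{lem:few}
If $C$ is large enough, then with probability at least $1-1/T$ the events (E1)--(E3) hold and fewer than $K$ promotions occur.
\end{lemma}

\begin{proof}
We show that (E1)--(E3) force the scores to be close to a fixed covering. We then define an event about $G$ alone, and show that it bounds the number of promotions to each level.

\medskip\noindent\emph{The solution moves little.}
Assume (E1)--(E3), and consider the steps up to $J$. Let
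\[
\Phi(q)=\Ex\sum_{e\in B(q+\xi)}\big(q(e)+\xi(e)\big).
\]
This function is nondecreasing in $q$, and a unit promotion of $e$ raises it by at least $x(q)(e)$. By Lemma~\ref{lem:test}(c), it rises by at most $r\Lambda$ in total. So the values $x(q)(e)$, summed over the unit promotions, add up to at most $r\Lambda$. Lemma~\ref{lem:move} now gives
\begin{equation}\label{eq:move}
\sum_{1\le t<t_J}\ \sum_{e\in E}\max\{x_{t+1}(e)-x_t(e),0\}\le\eta r\Lambda+1 .
\end{equation}

\medskip\noindent\emph{The scores are covered.}
Let $\mc A$ consist of all steps $i\in[nT]$ and all pairs $(e,I)$, where $e\in E$ and $I\subseteq[T]$ is a nonempty interval. For $R\subseteq\mc A$ and $u\le t_j$, define
\[
R^{u,j}=\{e:(e,I)\in R\text{ for some }I\ni u\}\ \cup\ \{e_i:i\in R,\ i<j,\ t_i\ge u\},
\qquad
\phi_j(R)=\sum_{u\le t_j}F_u(e_j\mid R^{u,j}).
\]
The functions $\phi_j$ are nonincreasing, take values in $[0,T]$, and depend only on the input sequence.

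A run of the algorithm defines a vector $\mu\in\R_+^{\mc A}$ as follows. Let $\mu(i)=a_i$ if $i\le J$ is a promotion, and $\mu(i)=0$ for all other steps. Let $\mu(e,I)$ be the measure of the set of heights $s\ge0$ for which $I$ is a maximal interval of $\{u\le t_J:x_u(e)>s\}$. Then $\sum_{I\ni u}\mu(e,I)=x_u(e)$ for $u\le t_J$. The total mass of the pairs equals $\|x_1\|_1=r$ plus the left side of~\eqref{eq:move}, and the total mass of the steps is at most $r$. Hence
\[
\|\mu\|_1\le\Gamma:=r(\eta\Lambda+3).
\]
Each member of $\mc A$ is associated with a single element of $E$. Therefore, for $j\le J$, if $R$ is distributed as $R(z\mu)$ then $R^{u,j}$ is distributed as $R(z(x_u+y_{u,j}))$. It follows that $V_j=V_j(\mu)$ for all $j\le J$.

Apply Lemma~\ref{lem:cover} with $\rho=D\gamma/4=\eta/(4\lambda)$. Here $L=O(\lambda)$ and $\Gamma=O(r\lambda^3/\eta)$. We obtain a set $\mc C$ that does not depend on the algorithm's randomness and satisfies $\ln|\mc C|=O(r\lambda^9/\eta^3)$. Under (E1)--(E3), some $\hat V\in\mc C$ satisfies
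\begin{equation}\label{eq:close}
\big|\log_{1+\gamma}(\hat V_j/V_j)\big|\le\frac{2\rho}{\gamma/2}=D\qquad\text{for all }j\le J.
\end{equation}

\medskip\noindent\emph{An event about $G$.}
A \emph{description} consists of a vector $\hat V\in\mc C$, a level $\ell\in[\Lambda]$, a step $J'\in[nT]$, and a list of at most $r$ pairs $(d_i,j_i)\in E\times\{0,\dots,nT\}$. There are $\exp(O(r\lambda^9/\eta^3))$ descriptions. Given one of them, call a step $j\le J'$ \emph{open} if $e_j\notin\spn\{d_i:j_i<j\}$, and put
\[
\theta(e)=\ell+2D+3-\max\big\{\log_{1+\gamma}(\hat V_j/A):j\text{ is open and }e_j=e\big\}.
\]
If there is no such step, put $\theta(e)=\infty$. Call $e$ \emph{near} if $G(e)\ge\theta(e)-3D-4$. The description is \emph{crowded} if $G\le\theta$ and at least $Q$ elements are near.

Fix a description and condition on its set of near elements. The values $G(e)$ remain independent. Each near element has $G(e)>\theta(e)$ with conditional probability at least $\ee^{-(3D+5)/D}\ge\ee^{-4}$. So the description is crowded with probability at most $\exp(-Q/\ee^4)$. For a suitable integer $Q=O(r\lambda^9/\eta^3)$, a union bound shows that with probability at least $1-1/(2T)$ no description is crowded. Since $\Lambda=O(\lambda^3/\eta^2)$, we can fix $C$ so that $K\ge\Lambda Q$. The bound on $Q$ does not depend on $C$.

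\medskip\noindent\emph{Counting promotions.}
Suppose that (E1)--(E3) hold and that no description is crowded. Fix $\ell\in[\Lambda]$ and put $H=\ell+D+2$. The set $\{e:q(e)\ge H\}$ only grows. List the elements that raise its rank during the first $J$ steps, each with the step at which it enters; the initial members enter one by one at step $0$. Form a description from this list, the level $\ell$, the step $J'=J$ and the vector $\hat V$ of~\eqref{eq:close}. A step $j\le J$ is then open exactly when $\pi_q(e_j)<H$ just before that step.

At an open step $j$ with $e_j=e$, we have $\nxt_q(e)\le H$. Lemma~\ref{lem:test}(a) gives $V_j\le v_e(H+1)$, that is,
\[
G(e)\le H+1-\log_{1+\gamma}(V_j/A).
\]
Together with~\eqref{eq:close}, this shows that $G\le\theta$.

Now suppose that step $j\le J$ promotes $e$ to level $\ell$. Then $\pi_q(e)\le\ell+D+1<H$ before the step, so the step is open. Lemma~\ref{lem:test}(b) gives $V_j\ge v_e(\ell-1)$, and hence
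\[
G(e)\ge\ell-1-\log_{1+\gamma}(V_j/A)\ge\ell-1-D-\log_{1+\gamma}(\hat V_j/A)\ge\theta(e)-3D-4 .
\]
So $e$ is near. The description is not crowded, and therefore fewer than $Q$ elements are promoted to level $\ell$ during the first $J$ steps.

An element is promoted to a given level at most once. Summing over $\ell$, the first $J$ steps contain fewer than $\Lambda Q\le K$ promotions. By the definition of $J$, we have $J=nT$.
\end{proof}

Let $\mc E$ be the event of Lemma~\ref{lem:few}. On $\mc E$, Lemma~\ref{lem:test} applies to every step. Write $y_u^*$ for the final value of $y_u$. The next lemma compares the algorithm with any fixed independent set on the linearized problem.

\begin{lemma}\label{lem:linear}
On $\mc E$, every $O\in\mc I$ satisfies
\[
\sum_{u=1}^T\ip{w_u(x_u+y_u^*),\one_O}\le(1+6\eta)\sum_{u=1}^T\ip{w_u(x_u),x_u}+2rA .
\]
\end{lemma}

\begin{proof}
We use the potential
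\[
\Psi(q)=A\cdot\Ex\sum_{e\in B(q+\xi)}(1+\gamma)^{q(e)+\xi(e)}.
\]
By (E1), $(1+\gamma)^{G(e)+D}\le\ee^{\gamma D(\lambda+1)}\le\ee^{2\eta}$. In particular, the initial potential is at most $\ee^{2\eta}rA$. By Lemma~\ref{lem:move}(b), jumps do not change $\Psi$.

Consider a unit promotion of $e$ at step $j'$ that turns $q$ into $q'$, and put $v=v_e(q(e))$. Evaluating both potentials on the base $B(q'+\xi)$ and using Lemma~\ref{lem:move}(c), we get
\begin{equation}\label{eq:dpsi}
\Psi(q')-\Psi(q)\le\ee^{2\eta}\,\gamma v\,x(q')(e)\le\ee^{2\eta}\,\gamma v\Big((1+\eta)\,x(q)(e)+\frac1{nT}\Big).
\end{equation}
Let $j$ be the previous promotion of $e$, or $j=0$ if there is none. In both cases $V_j\le v+2$. Also $V_{j'}\ge(1-\lambda b)(1+\gamma)v-1$ by Lemma~\ref{lem:test}(b). So~\eqref{eq:grow} and~\eqref{eq:par} give
\[
\sum_{t_j<u\le t_{j'}}w_u(x_u)(e)\ge\gamma v-2\lambda bv-3\ge(1-\eta)\gamma v .
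\]
Between steps $j$ and $j'$ only other elements are promoted. By Lemma~\ref{lem:move}(a), $x_u(e)\ge x(q)(e)$ for every $u$ in this sum. Substituting into~\eqref{eq:dpsi},
\[
\Psi(q')-\Psi(q)\le\frac{\ee^{2\eta}}{1-\eta}\sum_{t_j<u\le t_{j'}}w_u(x_u)(e)\Big((1+\eta)\,x_u(e)+\frac1{nT}\Big).
\]
Each pair $(u,e)$ appears in at most one such sum. Hence the final level vector $q^*$ satisfies
\begin{equation}\label{eq:psi}
\Psi(q^*)\le\ee^{2\eta}rA+\frac{\ee^{2\eta}}{1-\eta}\Big((1+\eta)\sum_u\ip{w_u(x_u),x_u}+1\Big).
\end{equation}

Next we bound $\Psi(q^*)$ from below. For $o\in O$, let $j$ be the last step that concerns $o$. By Lemmas~\ref{lem:ext}(a) and~\ref{lem:test}(a), and since $\nxt_q(o)\le\pi_{q^*}(o)+1$ at that step,
\[
\sum_uw_u(x_u+y_u^*)(o)\le V_j\le A(1+\gamma)^{\pi_{q^*}(o)+2}.
\]
For every $\ell$, the elements $o\in O$ with $\pi_{q^*}(o)\ge\ell$ are independent and lie in the span of $\{e:q^*(e)\ge\ell\}$. So there are at most $|\{e\in B(q^*):q^*(e)\ge\ell\}|$ of them. It follows that
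\[
A\sum_{o\in O}(1+\gamma)^{\pi_{q^*}(o)}\le A\sum_{e\in B(q^*)}(1+\gamma)^{q^*(e)}\le\Psi(q^*).
\]
Thus the left side of the lemma is at most $(1+\gamma)^2\Psi(q^*)$. We conclude by~\eqref{eq:psi}, using $(1+\gamma)^2\ee^{2\eta}\frac{1+\eta}{1-\eta}\le1+6\eta$ for $\eta\le1/10$.
\end{proof}

\begin{theorem}\label{thm:utility}
Algorithm~\ref{alg} has ratio $1-\frac1\ee-4\eta$ and error $4rA$.
\end{theorem}

\begin{proof}
Assume $\mc E$, and let $O$ be optimal. We first bound the value lost to discounting. Apply Lemma~\ref{lem:ext}(d) at each promotion and to each earlier round. Since $V_j-A\le v_j$ by Lemma~\ref{lem:test}(a),
\[
\sum_u\big(h_u(x_u+y_u^*)-h_u(x_u)\big)\le\sum_{\text{promotions }j}a_j(V_j-A)\le K\cdot\frac{4\lambda}b=rA .
\]
Now use Lemma~\ref{lem:ext}(c) at the points $x_u+y_u^*$, then Lemma~\ref{lem:linear}, and then Lemma~\ref{lem:ext}(b):
\begin{align*}
\Big(1-\frac1\ee\Big)\OPT
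&\le\sum_uh_u(x_u+y_u^*)+\sum_u\ip{w_u(x_u+y_u^*),\one_O}\\
&\le\sum_uh_u(x_u)+(1+6\eta)\sum_u\ip{w_u(x_u),x_u}+3rA\\
&\le(1+6\eta)\sum_uf_u(x_u)+3rA .
\end{align*}
By (E3) and Lemma~\ref{lem:ext}(a), on $\mc E$ we therefore have
\[
\sum_uf_u(\hat x_u)\ge\Big(1-\frac1\ee-4\eta\Big)\OPT-3rA-1.
\]
Theorem~\ref{thm:swap} gives $\Ex F_u(S_u)\ge\Ex f_u(\hat x_u)$. Finally, all values are nonnegative, $\Pr[\mc E]\ge1-1/T$ and $\OPT\le T$. So the failure of $\mc E$ costs at most $1$ in expectation.
\end{proof}

\subsection{Privacy Analysis}

The privacy argument holds for every outcome of the randomness and does not use $\mc E$.

\begin{theorem}\label{thm:privacy}
Algorithm~\ref{alg} is one-sided private.
\end{theorem}

\begin{proof}
Fix $G$ and the random seeds used for sampling and rounding, so that only the noises $\nu$ remain random. The outcomes of the tests before step $j$ then determine the levels, the points $\hat x_u$, the discounts and the threshold $v_j$, with no reference to the input. In particular, the output is determined by the test outcomes. The estimate $\hat w_u$ at step $j$, which we denote by $\hat w_{u,j}$, and the charge $c_u$ depend only on the earlier outcomes and on $F_u$.

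Fix a sequence of outcomes and a round $u$, and compare the input with the one in which $F_u$ is zero. This replacement sets every $\hat w_{u,j}$ to $0$ and leaves the estimates of all other rounds unchanged. Given the earlier outcomes, step $j$ is a promotion with probability
\[
\min\Big\{1,\ \exp\Big(-\frac{v_j-A-\sum_{u'\le t_j}\hat w_{u',j}}{bv_j}\Big)\Big\}.
\]
So the presence of $F_u$ does not increase the probability of a failed test. It multiplies the probability of a promotion by at most $\exp(\hat w_{u,j}/(bv_j))$.

The product of these factors is $\exp(c_u)$, with $c_u$ the final charge. A promotion adds at most $1/(bA)\le1/(4\lambda)$ to $c_u$, and nothing is added once $c_u>1/2$. Hence $c_u\le1/2+1/(4\lambda)<\ln2$. Summing over sequences of outcomes and averaging over the fixed randomness proves the theorem.
\end{proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
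Let $\epsilon\in(0,1]$ and $\eta\in[1/T,1/10]$. Run Algorithm~\ref{alg} on the input subsampled as in Lemma~\ref{lem:sub}. This takes time polynomial in $n$ and $T$, is $\epsilon$-differentially private, and gives
\[
\Ex\sum_{t=1}^TF_t(S_t)\ge\Big(1-\frac1\ee-4\eta\Big)\OPT-\frac{12\,rA}\epsilon,\qquad A=O\Big(\frac{\ln^{16}(nT)}{\eta^8}\Big).
\]
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:utility} and~\ref{thm:privacy} with Lemma~\ref{lem:sub}. Each of the $nT$ steps needs polynomially many samples, greedy computations and value queries.
\end{proof}

To obtain Theorem~\ref{thm:main}, apply this with $\eta/10$ in place of $\eta$. If $\eta/10<1/T$, the claimed error is $\Omega(T)$, and any fixed output suffices.

\begin{remark}\label{rem:exact}
Since $\OPT\le T$, optimizing $\eta$ gives the exact ratio $1-1/\ee$ with error $\tilde O(T^{8/9}(r/\epsilon)^{1/9})$ for every matroid. This is $o(T)$ as soon as $T$ exceeds $r/\epsilon$ by a large enough polylogarithmic factor.
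\end{remark}

\begin{example}[Front Page Selection]
In Example~\ref{ex:news}, suppose that a page has $r$ articles and that the best fixed page satisfies $N$ visitors. Once $N\ge(r/\epsilon)\,\mathrm{polylog}(nT)$, the private algorithm satisfies at least $0.63N$ visitors in expectation. This remains true when $N$ is a vanishing fraction of $T$.
\end{example}

\section{Improving the Ratio for Cardinality Constraints}\label{sec:card}

In this section we prove Theorem~\ref{thm:card}. The greedy algorithm with $k$ steps has ratio $1-(1-1/k)^k$, which exceeds $1-1/\ee$ by $\Omega(1/k)$. This margin can absorb a relative loss of order $1/k$ in each step. We first record what Algorithm~\ref{alg} gives for a single step.

\begin{lemma}\label{lem:one}
Let $\epsilon\in(0,1]$ and $\eta\in[1/T,1/10]$. There is a polynomial-time $\epsilon$-differentially private online algorithm that, for all $g_1,\dots,g_T\in[0,1]^E$, outputs elements $s_1,\dots,s_T$ with
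\[
\Ex\sum_tg_t(s_t)\ge(1-6\eta)\max_{e\in E}\sum_tg_t(e)-9A/\epsilon .
\]
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg} on the uniform matroid of rank one, with $w_u(x)$ replaced by the constant vector $g_u$ and the average in Line~\ref{line:est} replaced by $g_u(e)$. The proofs in Section~\ref{sec:alg} need two changes, and both are simplifications. In Lemma~\ref{lem:test}, the first $K$ promotions charge each round at most $K/(bA)=1/(4\lambda)$, so no charge exceeds $1/2$. In Lemma~\ref{lem:few}, the scores no longer depend on the run, so $\mc C$ can be a single vector.

Lemma~\ref{lem:linear} then gives $\max_e\sum_ug_u(e)\le(1+6\eta)\sum_u\ip{g_u,x_u}+2A$ on $\mc E$. Rounding yields $\Ex\,g_u(s_u)\ge\Ex\ip{g_u,\hat x_u}$. As in Theorem~\ref{thm:utility}, we get ratio $1-6\eta$ and error $2A+2\le3A$. The proofs of Theorem~\ref{thm:privacy} and Lemma~\ref{lem:sub} apply unchanged.
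\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
We may assume $T\ge24k$, since otherwise the claimed error is $\Omega(T)$. Following~\cite{SG}, run $k$ independent copies of the algorithm of Lemma~\ref{lem:one}, each with $\eta=1/(24k)$ and privacy parameter $\epsilon/k$. Let $S_t^i$ be the set of elements output by the first $i$ copies in round $t$. Output $S_t^k$, and give copy $i$ the vector $g_t^i(e)=F_t(e\mid S_t^{i-1})$.

Once the outputs of copies $1,\dots,i-1$ are fixed, the input of copy $i$ is a fixed sequence. Changing one function $F_u$ changes that sequence in round $u$ only. So the algorithm is $\epsilon$-differentially private by composition.

Let $W_i=\Ex\sum_tF_t(S_t^i)$ and $c=1-1/(4k)$. Averaging over the elements of an optimal set gives
\[
\max_e\sum_tg_t^i(e)\ge\frac1k\Big(\OPT-\sum_tF_t(S_t^{i-1})\Big).
\]
Hence $W_i-W_{i-1}\ge\frac ck(\OPT-W_{i-1})-9Ak/\epsilon$, and by induction
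\[
\OPT-W_k\le(1-c/k)^k\,\OPT+9Ak^2/\epsilon .
\]
Since $c^2\ge1/2$, we have $(1-c/k)^k\le\exp(-c-c^2/(2k))\le1/\ee$. Finally, $A=O(k^8\ln^{16}(nT))$.
\end{proof}

\section{Lower Bound}

The following bound adapts the packing argument of Gupta et al.~\cite{GLMRT} for the offline problem. We include it to confirm that Theorem~\ref{thm:main} is nearly tight.

\begin{theorem}\label{thm:lower}
Let $\alpha,\epsilon\in(0,1]$, $T\ge r$, $n\ge11r/\alpha$ and $\delta\le\epsilon r/n$. For the uniform matroid of rank $r$, every $(\epsilon,\delta)$-differentially private algorithm with ratio $\alpha$ has error at least
\[
\frac\alpha4\min\Big\{T,\ \frac r\epsilon\ln\frac{\alpha n}{4r}\Big\}.
\]
\end{theorem}

\begin{proof}
Let $m=\lfloor\min\{T/r,\ \epsilon^{-1}\ln(\alpha n/(4r))\}\rfloor$, which is at least $1$. Draw $o_1,\dots,o_r$ independently and uniformly from $E$. Divide the first $rm$ rounds into $r$ blocks of length $m$. In block $i$, let $F_t(S)=1$ if $o_i\in S$ and $F_t(S)=0$ otherwise. All remaining functions are zero. Then $\OPT=rm$.

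Fix a round $t$ in block $i$. If this block is replaced by zero functions, then $S_t$ is independent of $o_i$ and contains it with probability at most $r/n$. The replacement changes $m$ rounds. So on the original input,
\[
\Pr[o_i\in S_t]\le\ee^{m\epsilon}\Big(\frac rn+\frac\delta\epsilon\Big)\le\frac\alpha2 .
\]
The expected total value is thus at most $\alpha rm/2$. For some choice of $o_1,\dots,o_r$ the error is at least $\alpha rm/2$, which implies the claim.
\end{proof}

\section{Conclusion}

At ratio $1-1/\ee-\eta$ with constant $\eta$, private online submodular maximization under a matroid constraint has optimal error $\tilde\Theta(r/\epsilon)$, as the offline problem does. The upper bound holds with pure privacy and in polynomial time. Our results assume that the functions are fixed in advance, and they leave the optimal dependence on $\eta$ and on the logarithms open. In particular, we do not know whether error $\tilde O(\sqrt{rT/\epsilon})$ is attainable at the exact ratio $1-1/\ee$.

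\appendix

\section{Concentration Inequalities}

\begin{theorem}[see {\cite[Chapter 2]{Ver}}]\label{thm:bern}
Let $\bar Y$ be the mean of $M$ independent copies of a random variable $Y\ge0$.
\begin{enumerate}
\item[(a)] (Hoeffding) If $Y\le1$, then $\Pr[|\bar Y-\Ex Y|>\tau]\le2\exp(-2M\tau^2)$ for all $\tau>0$.
\item[(b)] (Bernstein) If $\Pr[Y>ks]\le2^{-k}$ for all integers $k\ge1$, then $\Pr[|\bar Y-\Ex Y|>\tau]\le2\exp(-cM\tau^2/s^2)$ for all $0<\tau\le s$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\section{Missing Proofs from Section 2}\label{app:pre}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
The set $R(x+a\one_e)$ is distributed as $R(x)$ with $e$ added independently with probability $1-\ee^{-a}$. Hence
\begin{equation}\label{eq:inc}
f(x+a\one_e)-f(x)=(1-\ee^{-a})\,\Ex F(e\mid R(x)).
\end{equation}
In particular, $\partial_ef(x)=\Ex F(e\mid R(x))$ and $w(x)=\int_0^1\ee^{z-1}\nabla f(zx)\,dz$.

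(a) Couple the sets $R(x)$ for all $x$ by using one uniform random variable per element. Then $x\le x'$ implies $R(x)\subseteq R(x')$, and in general $\Pr[R(x)\ne R(x')]\le\|x-x'\|_1$. The claims follow because $F$ and its marginals take values in $[0,1]$ and the marginals are nonincreasing.

(b) The left side equals $\int_0^1\frac d{dz}\big(\ee^{z-1}f(zx)\big)dz$, and $f(0)=0$.

(c) For every set $R$ we have $F(O)\le F(R)+\sum_{o\in O}F(o\mid R)$. Take the expectation with $R=R(zx)$, and integrate against $\ee^{z-1}dz$.

(d) By~\eqref{eq:inc}, $f(zx+za\one_e)-f(zx)\le a\,\partial_ef(zx)$ for $z\le1$. Integrate against $\ee^{z-1}dz$.

(e) Let $P(x)=\int_0^1\ee^{z-1}f(zx)\,dz/z\ge0$. Since $f(zx)\le\Pr[R(zx)\ne\emptyset]\le\min\{1,z\|x\|_1\}$, we have $P(x)\le1+\ln s$ whenever $\|x\|_1\le s$. For $a,z\in[0,1]$ we have $1-\ee^{-za}\ge za/2$. So~\eqref{eq:inc} gives $P(x+a\one_e)-P(x)\ge\frac a2w(x)(e)$. Sum this over $i$.
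\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $p=\epsilon/3$. Fix a round $u$, the functions of all other rounds, and an event. Let $P_0$ be the probability of the event given that $F_u$ is withheld. It does not depend on $F_u$. Given that $F_u$ is passed on, the probability lies in $[0,2P_0]$. So for every $F_u$ the overall probability lies between $(1-p)P_0$ and $(1+p)P_0$. Privacy follows from $\ln\frac{1+p}{1-p}\le\frac{2p}{1-p}\le\epsilon$.

Let $\tilde F_t$ be the function passed on in round $t$, and let $O$ be optimal for the original input. The set $S_t$ is independent of the coin of round $t$. Therefore
\[
p\,\Ex\sum_tF_t(S_t)=\Ex\sum_t\tilde F_t(S_t)\ge\alpha\,\Ex\sum_t\tilde F_t(O)-\mathrm{err}=\alpha p\,\OPT-\mathrm{err}.\qedhere
\]
\end{proof}

\section{Missing Proofs from Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
(a) Raising the weight of $e$ adds no other element to the greedy base.

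(b) In this case $q'(e)+\xi(e)\le q'(e)+D<\pi_q(e)$. The element $e$ is spanned by the elements $e'$ with $q(e')\ge\pi_q(e)$, and all of them precede $e$ under both $q+\xi$ and $q'+\xi$. So $e$ is rejected in both orders. The position of a rejected element does not affect the greedy base.

(c) Fix $\xi$ on $E\setminus\{e\}$. There is $i\in\Z\cup\{-\infty\}$ such that $e\in B(q+\xi)$ exactly when $\xi(e)\ge i$, and $e\in B(q'+\xi)$ exactly when $\xi(e)\ge i-1$. For $i\le D$ we have $\Pr[\xi(e)\ge i-1]\le(1+\eta)\Pr[\xi(e)\ge i]$. For $i>D$ we have $\Pr[\xi(e)\ge i-1]\le(1+\eta)^{-D}\le\ee^{-\lambda/2}\le1/(nT)$. Average over the fixed coordinates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We first show that no charge exceeds $1/2$ during the first $J$ steps. These steps contain at most $K$ promotions, so they add mass at most $r$ to each discount. Hence $\|x_u+y_u\|_1\le2r$ throughout. In the following sums, $j$ ranges over the promotions with $j\le J$ and $t_j\ge u$. By (E3) and Lemma~\ref{lem:ext}(e),
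\[
c_u=\frac1{4\lambda}\sum_ja_j\hat w_{u,j}\le\frac1{4\lambda}\Big(\sum_ja_j\,w_u(x_u+y_{u,j})(e_j)+\frac r{nT}\Big)\le\frac{2(1+\ln2r)+1}{4\lambda}\le\frac12 .
\]
So at each step $j\le J$, every $\hat w_u$ is a computed average, and $A+\sum_u\hat w_u$ is within $1$ of $V_j$. Since $\nu\ge0$, a failed test implies $V_j<v_j+1$.

(a) By~\eqref{eq:par} we have $\gamma A\ge4$, which gives the second inequality. We prove the first by induction over the steps that concern a fixed element. At the first such step, $V_j\le A+1\le v_j+2$. Let $j<j'$ be consecutive steps for this element. Then $V_{j'}\le V_j+1$ by~\eqref{eq:grow}. If test $j$ failed, then $V_{j'}<v_j+2\le v_{j'}+2$, because thresholds do not decrease. If it succeeded, then $V_{j'}\le v_j+3\le(1+\gamma)v_j\le v_{j'}$.

(b) The first inequality follows from (E2). The second follows from $\lambda b\le\gamma/4$, $1/v_j\le\gamma/4$ and $1-\gamma/2\ge1/(1+\gamma)$.

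(c) By (E1), the initial levels are at most $D\lambda\le1/\gamma$. If step $j$ promotes $e$ to level $\ell$, then (b) gives $v_e(\ell)\le2V_j\le2A(T+1)$. Thus $(\ell-G(e))\ln(1+\gamma)\le\ln(2T+2)\le\lambda/2$. Since $\ln(1+\gamma)\ge\gamma/2$, we conclude that $\ell\le G(e)+\lambda/\gamma\le\Lambda$.
\end{proof}

\end{document}
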